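\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\def\R{\mathbb{R}}
\def\E{\mathcal{E}}
\def\D{\mathcal{D}}
\def\hp{\hat\phi}
\def\hs{\hat\psi}

\title[Traveling fronts of the singular Keller--Segel system]{Traveling fronts of the singular Keller--Segel system: stability under perturbations of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the invasion fronts of the one-dimensional Keller--Segel system with logarithmic sensitivity and a non-diffusing nutrient consumed at a linear rate. These fronts are viscous shock waves ending in vacuum. Their stability has been known for perturbations that have zero mass and are small in a weighted norm. We remove the smallness condition: every front attracts, uniformly in space, zero-mass perturbations of arbitrary size. The initial density may be discontinuous and may vanish on large sets. For perturbations of arbitrary size and arbitrary mass, we identify the limiting translate of the front and prove convergence to it in time average, with a rate. The main difficulty is that the usual weighted energy of the mass distribution function produces a cubic term of no sign. We replace this energy by an explicit exponential functional that has the same quadratic part and decreases along all zero-mass solutions. A transport equation for the logarithmic gradient of the nutrient then converts the bound on this functional into pointwise estimates.
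\end{abstract}

\maketitle

\section{Introduction}

To explain the bacterial waves seen by Adler \cite{Adler}, Keller and Segel \cite{KS} introduced a chemotaxis model with logarithmic sensitivity. When the nutrient is consumed at a linear rate and its diffusion is neglected, the model takes the form
\begin{equation}\label{KS}
\begin{cases}
u_t=u_{xx}-\chi\big(u(\log w)_x\big)_x, & x\in\R,\ t>0,\\
w_t=-uw, & x\in\R,\ t>0,\\
(u,w)(x,0)=(u_0,w_0)(x), & x\in\R.
\end{cases}
\end{equation}
Here $u\ge0$ is the cell density, $w>0$ is the nutrient concentration and $\chi>0$ is the chemotactic coefficient. The same system arises in the theory of reinforced random walks \cite{LS} and in models for the onset of angiogenesis. For every speed $c>0$ and every nutrient level $b>0$ it has the traveling front
\begin{equation}\label{front}
U(\xi)=\frac{c^2}{\chi}\,\frac1{1+e^{c\xi}},\qquad W(\xi)=b\,(1+e^{-c\xi})^{-1/\chi},\qquad \xi=x-ct,
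\end{equation}
which describes cells invading an empty region; see the survey \cite{Wang}. In terms of $p=\chi(\log w)_x$, \eqref{KS} becomes the system of conservation laws
\begin{equation}\label{CL}
u_t+(up)_x=u_{xx},\qquad p_t+\chi u_x=0,
\end{equation}
and \eqref{front} becomes a viscous shock whose right state is the vacuum $(0,0)$. System \eqref{CL} also has shocks with positive density on both sides. These do not give traveling waves of \eqref{KS} with a positive nutrient level ahead of the wave.

Li and Wang \cite{LW} proved that the shocks without vacuum are stable under small perturbations of zero mass. They used the anti-derivative method of Matsumura--Nishihara \cite{MN} and Goodman \cite{Goodman}. The corresponding theorem for the fronts \eqref{front} is due to Jin, Li and Wang \cite{JLW}. It was extended to small nutrient diffusion in \cite{LLW} and to thin strips in \cite{CCKL}. Two lines of work have addressed large perturbations. Peng and Wang \cite{PW} allow large oscillations, but require a weighted $L^2$ norm of the perturbation to be small. Choi, Kang, Kwon and Vasseur \cite{CKKV} (see also \cite{CKV}) prove a contraction property, up to a time-dependent shift, for perturbations of any size, but only for weak shocks away from vacuum. Thus each of these results assumes that either the perturbation or the wave is small. To our knowledge, it has remained open whether the fronts \eqref{front} attract large perturbations. For scalar viscous conservation laws the answer is classical \cite{IO,FS}, but it rests on the comparison principle and $L^1$ contraction, which \eqref{CL} lacks.

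Our starting point is the stability argument of Carrillo, Li, Wang and Yang \cite{CLWY} for the boundary layers of the system with nutrient diffusion. They describe a solution by the logarithmic perturbation $\psi$ of the nutrient and by the mass distribution function $\phi$ of the cells relative to the steady state, and they use the energy
\begin{equation}\label{quad}
\int\Big(\frac{\phi^2}{U}+\chi\psi^2\Big).
\end{equation}
The weight $1/U$ makes the chemotactic and consumption terms cancel, and the remaining term of order zero has a sign. For fronts, this energy already appears in \cite{LW,JLW}. Its time derivative contains the cubic term $\int\phi\phi_x\psi_x/U$, and smallness is needed to absorb it. We show that the cancellation behind \eqref{quad} has an exact nonlinear counterpart. Our goals are the following.
\begin{enumerate}
\item[(G1)] Construct a unique global solution for front-like data of any size (Theorem \ref{th-exist}).
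\item[(G2)] Prove uniform convergence to the front for zero-mass perturbations of any size (Theorem \ref{th-stab}).
\item[(G3)] For perturbations of arbitrary mass, determine the limiting translate of the front and prove convergence in time average (Theorem \ref{th-mass}).
\end{enumerate}

\medskip
\noindent{\bf Strategy of the proofs and organization of the paper.} After scaling to $\chi=c=b=1$, the functional that replaces \eqref{quad} is
\begin{equation}\label{Lyap}
\int_\R\Big(e^{-\psi}-1+\psi+e^{-\psi}\,\frac{k(\phi)}{U}\Big)dx,\qquad k''+k'-k=1,\quad k(0)=k'(0)=0.
\end{equation}
Its quadratic part is one half of \eqref{quad}. The factor $e^{-\psi}$ turns the whole cell flux into a derivative, so that no term containing $\psi_x$ is left after integration by parts. The same integrating factor is used in \cite{CLWY} for a different purpose, an $H^2$ estimate. The equation for $k$ is chosen so that the terms linear in $\phi_x$ vanish far behind the front. What remains is a quadratic polynomial in $\phi_x$, and we prove that it is nonnegative for all values of $\phi$. This is done in Section 4, after the local theory of Section 3.

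A bound on \eqref{Lyap} is weak where $\psi$ is large and positive. In Section 5 we combine it with the positivity of $u$ to bound $\phi$. We then bound $\psi$ and $\psi_x$ by means of a damped transport equation for $\psi_x+\phi$. This step is in the spirit of the Kazhikhov--Shelukhin argument for viscous gases \cite{KaSh} and of the effective flux in \cite{PW}. It gives (G1) and (G2).

When the mass is not zero, a wave of the other characteristic family travels away from the front, as in the theory of Liu \cite{Liu} and Szepessy--Xin \cite{SX}. We subtract a crude approximation of this wave, of width $L$, and optimize in $L$. This gives (G3) in Section 6.

\section{Main results and a conjecture}

The substitution $(x,t,u,w)\mapsto(cx,\,c^2t,\,\chi u/c^2,\,(w/b)^\chi)$ reduces \eqref{KS}--\eqref{front} to the case $\chi=c=b=1$. We assume this from now on, so that the results below apply to all $\chi,c,b>0$. Then
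\begin{equation}\label{UW}
U(x)=\frac1{1+e^x},\qquad W=1-U,\qquad U'=-UW,\qquad (\log W)'=U.
\end{equation}
We make the following assumptions on the initial data.
\begin{enumerate}
\item[(A1)] $0\le u_0\in L^\infty(\R)\cap L^1(0,\infty)$. Moreover $w_0>0$, $\log w_0$ is Lipschitz on $\R$, and $(\log w_0)'(x)\to0$ as $x\to+\infty$.
\item[(A2)] The functions
\[
\phi_0(x)=-\int_x^\infty(u_0-U)\,dy,\qquad \psi_0=\log\frac{w_0}{W}
\]
satisfy $\phi_0',\psi_0'\in L^2(\R)$ and $e^{x/2}\phi_0,\ \psi_0\in L^2(0,\infty)$.
\item[(A3)] There are constants $\phi_-,\psi_-$ such that $\phi_0-\phi_-,\ \psi_0-\psi_-\in L^2(-\infty,0)$.
\end{enumerate}
These conditions concern only regularity and behavior at infinity. They imply that $\phi_0$ and $\psi_0$ are bounded. They are preserved if $(U,W)$ is replaced by a translate $(U,W)(\cdot-h)$, in which case $\phi_-$ and $\psi_-$ both increase by $h$. The \emph{excess mass}
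\[
\mu=\int_\R\big(u_0-(\log w_0)'\big)dx=\psi_--\phi_-,
\]
understood as an improper integral, is therefore independent of the translate. It vanishes exactly when both components of the perturbation in \eqref{CL} have zero integral relative to some translate of the front. This is the zero-mass condition of \cite{LW,JLW}. We set
\begin{equation}\label{shift}
\lambda=\frac{1+\sqrt5}2,\qquad h=-\frac{\psi_-+\lambda\phi_-}{1+\lambda}.
\end{equation}
If $\mu=0$, then $h=\int_\R(u_0-U)\,dx$.

Let $Y=L^2(\R)\cap L^\infty(\R)$. By a solution on $[0,T)$ we mean a pair $(u,w)$ with $w=w_0\exp(-\int_0^tu\,ds)$, such that
\[
u-U(x-t),\quad (\log w)_x-U(x-t)\ \in L^\infty_{\rm loc}([0,T);Y),
\]
and such that the equation and the initial condition for $u$ hold in the sense of distributions.

\begin{theorem}\label{th-exist}
Under {\rm(A1)--(A3)}, problem \eqref{KS} has a unique solution on $[0,\infty)$, and $u\ge0$.
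\end{theorem}

Our main result is the following.

\begin{theorem}[Global stability of the front]\label{th-stab}
Assume {\rm(A1)--(A3)} and $\mu=0$. Then $u$ and $(\log w)_x$ are bounded on $\R\times(0,\infty)$, and
\begin{equation}\label{conv}
\lim_{t\to\infty}\bigg(\big\|u(\cdot,t)-U(\cdot-t-h)\big\|_{L^\infty(\R)}+\Big\|\log\frac{w(\cdot,t)}{W(\cdot-t-h)}\Big\|_{W^{1,\infty}(\R)}\bigg)=0.
\end{equation}
\end{theorem}

\begin{remark}
No norm of the perturbation is assumed to be small, and $u_0$ need not be positive. For example, the theorem applies to $u_0=\mathbf 1_{\{x<0\}}$, $w_0=\min\{e^x,1\}$. It still applies after arbitrary changes of these data on a bounded interval, provided that (A1) holds and the mass of $u_0$ in that interval is preserved.
\end{remark}

Without the condition on the mass we have the following result.

\begin{theorem}[Perturbations of arbitrary mass]\label{th-mass}
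Assume {\rm(A1)--(A3)}. There is a constant $C$, depending on the data, such that for all $T\ge1$
\begin{equation}\label{avg}
\frac1T\int_0^T\!\!\int_\R e^{-|\xi|}\,\big|(u,w)(\xi+t+h,t)-(U,W)(\xi)\big|^2\,d\xi\,dt\le\frac{C}{\sqrt T}.
\end{equation}
\end{theorem}

\begin{remark}
By \eqref{avg}, the solution converges in $L^2_{\rm loc}$, in the moving frame, to the translate \eqref{shift} along a set of times of density one. We conjecture that the convergence holds along all times also when $\mu\neq0$, but we do not prove this. We also make no claim for the system with nutrient diffusion, or for the shocks of \eqref{CL} without vacuum.
\end{remark}

\section{Reformulation and local existence}

Translating the data, we may assume that $h=0$. Then
\begin{equation}\label{sigma}
\phi_-=\sigma,\qquad\psi_-=-\lambda\sigma,\qquad\text{where }\ \sigma=-\frac{\mu}{1+\lambda}.
\end{equation}
In the rest of the paper we work in the moving frame and write $x$ for $x-t$. Put $\rho=u-U$ and $\psi=\log(w/W)$. By \eqref{UW}, system \eqref{KS} becomes
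\begin{equation}\label{moving}
u_t=(u_x+Wu-u\psi_x)_x,\qquad \psi_t=\psi_x-\rho.
\end{equation}
We write $\rho=\phi_x$. Since $U'+WU=0$, integration in $x$ gives
\begin{equation}\label{pert}
\begin{cases}
\phi_t=\phi_{xx}+W\phi_x-(U+\phi_x)\psi_x,\\
\psi_t=\psi_x-\phi_x,\\
(\phi,\psi)(\cdot,0)=(\phi_0,\psi_0).
\end{cases}
\end{equation}
Let $D=\partial_t-\partial_x$. We have $D\psi_x=-\phi_{xx}$ and $D\phi=\phi_{xx}-U\rho-u\psi_x$. The second derivatives cancel in the sum:
\begin{equation}\label{transport}
D(\psi_x+\phi)=-u\psi_x-U\rho.
\end{equation}

\begin{lemma}[Local existence]\label{local}
There is a unique solution on a maximal interval $[0,T^*)$. It satisfies $u\ge0$. For every $T<T^*$,
\[
\phi,\psi\in L^\infty(\R\times(0,T)),\qquad \phi_x,\psi_x,\psi_t\in L^\infty(0,T;Y),\qquad \phi_t,\phi_{xx}\in L^2(\R\times(0,T)).
\]
If $T^*<\infty$, then $\|\phi_x(t)\|_{L^\infty}+\|\psi_x(t)\|_{L^\infty}$ is unbounded on $[0,T^*)$.
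\end{lemma}

\begin{proof}
Let $S(t)$ be the heat semigroup. Given $(\rho,q)\in L^\infty(0,T;Y)^2$, set $F=W\rho-(U+\rho)q$ and
\begin{equation}\label{duh}
\phi(t)=S(t)\phi_0+\int_0^tS(t-s)F(s)\,ds.
\end{equation}
Following \eqref{transport}, define a new pair by $\bar\rho=\phi_x$ and
\[
\bar q(x,t)=(\psi_0'+\phi_0)(x+t)-\phi(x,t)-\int_0^t\big[(U+\rho)q+U\rho\big](x+t-s,s)\,ds.
\]
The space $Y$ is an algebra, $\|\partial_xS(t)\|_{Y\to Y}\le Ct^{-1/2}$, and
\[
\|\phi_0(\cdot+t)-S(t)\phi_0\|_Y\le C(t+\sqrt t)\|\phi_0'\|_Y.
\]
Hence $(\rho,q)\mapsto(\bar\rho,\bar q)$ is a contraction on a ball of $L^\infty(0,T;Y)^2$, for a time $T>0$ that depends only on $\|(\phi_0',\psi_0')\|_Y$. For the fixed point, put
\begin{equation}\label{psi}
\psi(x,t)=\psi_0(x+t)-\int_0^t\rho(x+t-s,s)\,ds.
\end{equation}
Both $q$ and $\psi_x$ solve $Dq=-\rho_x$ in distributions, with the same initial value. Thus $q=\psi_x$, and \eqref{pert} holds. Conversely, every solution gives a fixed point, by uniqueness for the linear heat and transport equations. This proves existence and uniqueness.

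The $L^2$ bounds on $\phi_t$ and $\phi_{xx}$ are the standard energy estimates for \eqref{duh}, since $F\in L^2(\R\times(0,T))$ and $\phi_0'\in L^2$. The function $u_-=\max\{-u,0\}\le|\rho|$ belongs to $L^2(0,T;H^1)$. Testing the first equation of \eqref{moving} with it gives $\frac{d}{dt}\|u_-\|_{L^2}^2\le C\|u_-\|_{L^2}^2$, so $u\ge0$.

Finally, suppose that $T^*<\infty$ and that $\rho,q$ are bounded. The integral equations show that $n(t)=\|\rho(t)\|_{L^2}+\|q(t)\|_{L^2}$ satisfies $n(t)\le C+C\int_0^t(t-s)^{-1/2}n(s)\,ds$. Hence $n$ is bounded and the solution can be continued, a contradiction.
\end{proof}

\section{The Lyapunov functional}

\subsection{A sign property}
Since $\lambda^2=\lambda+1$, the function $k$ in \eqref{Lyap} and its derivatives are
\[
k(s)=\frac{\lambda e^{s/\lambda}+\lambda^{-1}e^{-\lambda s}}{\sqrt5}-1,\qquad
k'(s)=\frac{e^{s/\lambda}-e^{-\lambda s}}{\sqrt5},\qquad
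k''(s)=\frac{\lambda^{-1}e^{s/\lambda}+\lambda e^{-\lambda s}}{\sqrt5}.
\]
As $\lambda^2<3$, it follows that
\begin{equation}\label{kb}
\tfrac13(1+k)\le k''\le3(1+k),\qquad |k'|\le\lambda k'',\qquad k(s)\ge\tfrac16s^2.
\end{equation}
The next inequality is the reason why no smallness is needed.

\begin{lemma}\label{sign}
We have $(1-k'')^2\le3kk''$ on $\R$. Consequently, for all $r,s\in\R$ and $W\in[0,1]$,
\begin{equation}\label{Q}
k''(s)r^2+W\big(1-k''(s)\big)r+Wk(s)\ge\tfrac18\big(k''(s)r^2+Wk(s)\big).
\end{equation}
\end{lemma}

\begin{proof}
Recall that $k''-1=k-k'$. We distinguish three cases.

\emph{Case 1: $s\ge0$ and $k''(s)\ge1$.} Since $k'(s)\ge0$, we have $(k''-1)^2\le k''(k-k')\le kk''$.

\emph{Case 2: $s\ge0$ and $k''(s)<1$.} The function $k''$ is convex and $k''(0)=1$, so $k''\le1$ on $[0,s]$. Hence $k'(s)^2=2\int_0^sk'k''\le2k(s)$, and
\[
2kk''-(1-k'')^2=2k(1+k-k')-(k-k')^2=2k+k^2-(k')^2\ge0.
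\]

\emph{Case 3: $s<0$.} We regard $k$ and $g=-k'\ge0$ as functions of $\tau=-s>0$. Then $\dot k=g$ and $\dot g=1+k+g$, and both functions vanish at $\tau=0$. Since
\[
\frac{d}{d\tau}(g-k)=1+k\ge0,\qquad \frac d{d\tau}(g^2-2k)=2g(k+g)\ge0,
\]
we have $g\ge k$ and $g\ge\sqrt{2k}$. In particular $g(1+k)\ge2g\sqrt k\ge2k$. The function
\[
H=3kk''-(1-k'')^2=3k+2k^2+kg-g^2
\]
vanishes at $\tau=0$ and satisfies $\dot H=g+k+k^2+3kg-g^2$. Therefore
\[
\dot H-H=\big(g(1+k)-2k\big)+k(g-k)\ge0,
\]
and $H\ge0$.

This proves the first assertion. It implies
\[
|W(1-k'')r|\le\sqrt3\,W\sqrt{kk''}\,|r|\le\tfrac{\sqrt3}2(k''r^2+Wk),
\]
and \eqref{Q} follows because $1-\frac{\sqrt3}{2}>\frac18$.
\end{proof}

\subsection{The dissipation inequality}
We treat all values of $\mu$ at once. Fix a smooth function $\Theta:\R\to[0,1]$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. For $L\ge1$, and with $\sigma$ as in \eqref{sigma}, set
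\[
\theta(x,t)=\sigma\,\Theta\Big(\frac{x+\lambda t}{L}\Big),\qquad \hp=\phi-\theta,\qquad \hs=\psi+\lambda\theta,\qquad r=\hp_x,\qquad\eta=\theta_x.
\]
If $\mu=0$, then $\theta=\eta=0$ and the hats may be ignored. In general $u=U+r+\eta$ and $\theta_t=\lambda\eta$. Using $\lambda^2=\lambda+1$, we obtain from \eqref{pert}
\begin{equation}\label{hat}
\hp_t=u_x+Wu-u\hs_x+\lambda\eta(u-1),\qquad \hs_t=\hs_x-r.
\end{equation}
Define
\[
G=e^{-\hs}-1+\hs+e^{-\hs}\frac{k(\hp)}U\ge0,
\]
\[
\E(t)=\int_\R G\,dx,\qquad \D(t)=\int_\R\frac{e^{-\hs}}U\big(k''(\hp)r^2+Wk(\hp)\big)dx.
\]
We first check that these quantities are finite.

\begin{lemma}\label{weight}
For $T<T^*$ we have $\hs,\ U^{-1/2}\hp\in L^\infty(0,T;L^2)$ and $U^{-1/2}r\in L^2(\R\times(0,T))$. Moreover $\E(0)\le CL$, where $C$ depends only on the data.
\end{lemma}

\begin{proof}
By (A2), (A3) and \eqref{sigma}, the functions $\hp(0)$ and $\hs(0)$ are bounded independently of $L$, and
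\[
\int_\R\Big(\hs(0)^2+\frac{\hp(0)^2}U\Big)dx\le CL.
\]
This gives the bound on $\E(0)$. The assertion on $\hs$ follows because $\hs_t\in L^\infty(0,T;L^2)$.

The equation for $\hp$ can be written as
\[
\hp_t=r_x+(W-\psi_x)r+f,\qquad f=\eta_x+(W-\psi_x-\lambda)\eta-U\psi_x.
\]
Here $\psi_x$ is bounded and $U^{-1/2}f\in L^\infty(0,T;L^2)$. We multiply by $\omega_n\hp$, where $\omega_n=\min\{1/U,n\}$. Since $|\omega_n'|\le\omega_n$, Young's inequality gives
\[
\frac d{dt}\int_\R\omega_n\hp^2+\int_\R\omega_nr^2\le C_T\int_\R\omega_n\hp^2+C_T,
\]
with $C_T$ independent of $n$. We conclude by Gronwall's inequality, letting $n\to\infty$.
\end{proof}

\begin{proposition}\label{main}
There is an absolute constant $C_0$ such that, for all $L\ge1$ and $t\in[0,T^*)$,
\begin{equation}\label{diss}
\E(t)+\frac1{16}\int_0^t\D(s)\,ds\le\E(0)+C_0(\sigma^2+|\sigma|)\int_0^t\Big(\frac1L+\frac{\E(s)}{L^2}\Big)ds.
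\end{equation}
\end{proposition}

\begin{proof}
Throughout, $k,k',k''$ are evaluated at $\hp$.

\emph{Step 1} (a local identity). Put $K=1+k/U$, so that $G=e^{-\hs}K-1+\hs$. By \eqref{hat},
\begin{equation}\label{Gt}
G_t=\frac{e^{-\hs}}Uk'\hp_t+(1-e^{-\hs}K)\hs_x-(1-e^{-\hs}K)r.
\end{equation}
Since $(1/U)'=W/U$, we have
\[
\frac{e^{-\hs}}{U}\big(u_x+Wu-u\hs_x\big)=\Big(\frac{e^{-\hs}u}U\Big)_x,\qquad K_x=\frac{k'r+Wk}{U}.
\]
The three terms on the right of \eqref{Gt} are therefore
\begin{align*}
\frac{e^{-\hs}}Uk'\hp_t&=\Big(\frac{e^{-\hs}k'u}U\Big)_x-\frac{e^{-\hs}}U\big(k''ru-\lambda\eta k'(u-1)\big),\\
(1-e^{-\hs}K)\hs_x&=G_x-\frac{e^{-\hs}}U(k'r+Wk),\\
-(1-e^{-\hs}K)r&=-\hp_x+\frac{e^{-\hs}}U(U+k)r.
\end{align*}
We add them and insert $u=U+r+\eta$. Apart from the terms containing $\eta$, the coefficient of the term linear in $r$ is $-e^{-\hs}/U$ times
\[
U(k''-1)+k'-k=(1-U)(1-k'')=W(1-k''),
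\]
by the equation for $k$. Hence, almost everywhere and in distributions,
\begin{equation}\label{id}
G_t-J_x=-\frac{e^{-\hs}}U\,(Q+\mathcal R),
\end{equation}
where
\begin{align*}
J&=G+\big(e^{-\hs}k'-\hp\big)+\frac{e^{-\hs}}Uk'(r+\eta),\\
Q&=k''r^2+W(1-k'')r+Wk,\\
\mathcal R&=\eta\big(k''r-\lambda k'(r+\eta-W)\big).
\end{align*}
The chain and product rules used here are justified by the regularity in Lemma \ref{local}.

\emph{Step 2} (integration). On $\R\times(0,t)$ the functions $\hp$ and $\hs$ are bounded, and $k'(s)=s+O(s^2)$ near $s=0$. Thus
\[
|J|\le C\big(\hs^2+(\hp^2+r^2+\eta^2)/U\big),\qquad |Q|\le C(\hp^2+r^2).
\]
By Lemma \ref{weight}, both $J$ and the right side of \eqref{id} are integrable on $\R\times(0,t)$. We multiply \eqref{id} by a cutoff $\zeta(x/n)$, integrate, and let $n\to\infty$. With \eqref{Q} this gives
\begin{equation}\label{pre}
\E(t)+\frac18\int_0^t\D\,ds\le\E(0)+\int_0^t\!\!\int_\R\frac{e^{-\hs}}U|\mathcal R|\,dx\,ds.
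\end{equation}

\emph{Step 3} (the remainder). By \eqref{kb} and Young's inequality,
\[
|\mathcal R|\le\tfrac1{16}k''r^2+C(1+k)(\eta^2+W|\eta|).
\]
At each time, $\eta$ is supported in an interval of length $L$ contained in $(-\infty,-L]$. On this interval $U\ge\frac12$, $W\le e^{-L}\le1/L$ and $|\eta|\le C|\sigma|/L$. Also $e^{-s}\le2(e^{-s}+s)$ for all $s\in\R$, so that $e^{-\hs}(1+k)\le2(1+G)$. Consequently
\[
\int_\R\frac{e^{-\hs}}U|\mathcal R|\,dx\le\frac1{16}\D+\frac{C(\sigma^2+|\sigma|)}{L^2}(L+\E).
\]
Inserting this into \eqref{pre} proves \eqref{diss}.
\end{proof}

\section{Global existence and stability of the front}

\subsection{Pointwise estimates}

\begin{lemma}\label{point}
Let $T\le T^*$ and suppose that $\E(t)\le m$ on $[0,T)$. Then
\[
\|\phi(t)\|_{W^{1,\infty}}+\|\psi(t)\|_{W^{1,\infty}}\le C\qquad\text{for }t\in[0,T),
\]
where $C$ depends on $m$ and on the data, but not on $T$.
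\end{lemma}

\begin{proof}
Put $N=1+\lambda|\sigma|$.

\emph{Step 1} (bound for $\phi$). Suppose that $|\phi|>N$ at some point, so that $|\hp|>1$ there. If $\hs>1$, then $G\ge e^{-1}$. If $\hs\le1$, then $G\ge e^{-1}/6$ by \eqref{kb}. Hence the set $\{x:|\phi(x,t)|>N\}$ has measure at most $6em$.

On the other hand, $u\ge0$ gives $\phi_x\ge-1$. If $\phi(x_0,t)>N$, then $\phi>N$ on an interval of length $\phi(x_0,t)-N$ to the right of $x_0$. If $\phi(x_0,t)<-N$, then $\phi<-N$ on an interval of length $|\phi(x_0,t)|-N$ to the left of $x_0$. Therefore
\begin{equation}\label{phib}
\|\phi(t)\|_{L^\infty}\le N+6em.
\end{equation}

\emph{Step 2} (bounds for $\psi$ and $\psi_x$). Let $M(t)=\sup_{s\le t}\|\psi(s)\|_{L^\infty}$, which is finite for $t<T$. Set $v=\psi_x+\phi-U\psi$. Since $D(U\psi)=UW\psi-U\rho$, equation \eqref{transport} gives
\[
Dv+uv=u(\phi-U\psi)-UW\psi.
\]
We integrate along the characteristic $s\mapsto(x+t-s,s)$, for almost every $x$. Along it,
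\[
\int_0^tu\,e^{-\int_s^tu}\,ds\le1,\qquad\int_0^tUW\,ds\le\int_\R W'\,dx=1.
\]
Thus $|v(x,t)|\le\|v(0)\|_{L^\infty}+\sup|\phi|+2M(t)$. By \eqref{phib},
\begin{equation}\label{lip}
\|\psi_x(t)\|_{L^\infty}\le C+3M(t).
\end{equation}
Next, $e^{-s}-1+s\ge|s|-1$ for all $s\in\R$, so $\int_\R(|\psi|-N)_+dx\le m$. The graph of $(|\psi|-N)_+$ lies above the triangle with slopes $\pm\|\psi_x\|_{L^\infty}$ whose vertex is at any given point of the graph. Comparing areas,
\[
\big(\|\psi(t)\|_{L^\infty}-N\big)_+^2\le m\,\|\psi_x(t)\|_{L^\infty}.
\]
With \eqref{lip} we obtain $(M(t)-N)_+^2\le m(C+3M(t))$. Hence $M(t)\le C$, and \eqref{lip} bounds $\psi_x$.

\emph{Step 3} (bound for $\phi_x$). We now have $|F|\le C(1+|\rho|)$ for $F=W\rho-u\psi_x$. Let $P(t)=\sup_{s\le t}\|\rho(s)\|_{L^\infty}$ and $0<\tau\le1$. For $t\ge\tau$, Duhamel's formula for $\phi$ on $[t-\tau,t]$ and \eqref{phib} give
\[
\|\rho(t)\|_{L^\infty}\le C\tau^{-1/2}+C\tau^{1/2}\big(1+P(t)\big).
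\]
For $t\le\tau$ the same estimate holds with $\|\phi_0'\|_{L^\infty}$ in place of the first term. We fix $\tau$ so that $C\tau^{1/2}\le\frac12$ and obtain $P(t)\le C$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th-exist}]
Take $L=1$ and suppose that $T^*<\infty$. Proposition \ref{main} and Gronwall's inequality bound $\E$ on $[0,T^*)$. Lemma \ref{point} then bounds $\phi_x$ and $\psi_x$, which contradicts Lemma \ref{local}. Uniqueness and nonnegativity were proved in that lemma.
\end{proof}

\subsection{Convergence to the front}

\begin{proof}[\bf Proof of Theorem \ref{th-stab}]
Here $\sigma=0$, so Proposition \ref{main} gives $\E(t)+\frac1{16}\int_0^t\D\le\E(0)$ for all $t$. By Lemma \ref{point}, the functions $\phi,\psi,\rho,\psi_x$ are bounded on $\R\times(0,\infty)$. In particular $e^{-\psi}$ is bounded below by a positive constant, and \eqref{kb} yields
\begin{equation}\label{L2}
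\sup_{t\ge0}\big(\|\phi(t)\|_{L^2}+\|\psi(t)\|_{L^2}\big)+\int_0^\infty\|\rho(t)\|_{L^2}^2\,dt<\infty.
\end{equation}

\emph{Step 1} (decay of $\rho$ and $\phi$). The bounded function $\rho$ solves $\rho_t-\rho_{xx}=F_x$ with $F$ bounded. By the interior estimates for the heat equation, it is uniformly H\"older continuous on $\R\times[1,\infty)$. Since it is also square integrable there, $\|\rho(t)\|_{L^\infty}\to0$. The interpolation inequality
\begin{equation}\label{GN}
\|f\|_{L^\infty}^3\le C\|f\|_{L^2}^2\|f'\|_{L^\infty}
\end{equation}
and \eqref{L2} then give $\|\phi(t)\|_{L^\infty}\to0$.

\emph{Step 2} (decay of $\psi_x$). By \eqref{transport}, the function $y=\psi_x+\phi$ solves
\begin{equation}\label{y}
Dy+uy=u\phi-U\rho.
\end{equation}
Fix $t_0>0$. Integrating \eqref{y} over $[0,t_0]$, we find for almost every $x$
\[
|y(x,t_0)|\le|y(x+t_0,0)|+C\int_0^{t_0}\sup_{x'\ge x}\big(|\phi(x',s)|+U(x')\big)ds.
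\]
As $x\to+\infty$, the first term tends to zero by (A1) and (A2). The second tends to zero by dominated convergence, because $\phi(\cdot,s)\in H^1(\R)$. Thus
\begin{equation}\label{tail}
\lim_{R\to\infty}\|y(\cdot,t_0)\|_{L^\infty(R,\infty)}=0.
\end{equation}

Along a characteristic we have $D\psi=U-u$. Since $\psi$ is bounded, this gives $e^{-\int_s^tu}\le Ce^{-\int_s^tU}$. Integrating \eqref{y} over $[t_0,t]$, we therefore obtain
\[
|y(x,t)|\le C\,|y(x+t-t_0,t_0)|\,e^{-\int_x^{x+t-t_0}U}+\sup_{s\ge t_0}\big(\|\phi(s)\|_{L^\infty}+C\|\rho(s)\|_{L^\infty}\big).
\]
If $x+t-t_0>R$, the first term is at most $C\|y(\cdot,t_0)\|_{L^\infty(R,\infty)}$. Otherwise it is at most $Ce^{-U(R)(t-t_0)}$, since $U$ is decreasing. We let $t\to\infty$, then $R\to\infty$, and finally $t_0\to\infty$. By \eqref{tail} and Step 1, $\|y(t)\|_{L^\infty}\to0$. Hence $\|\psi_x(t)\|_{L^\infty}\to0$.

\emph{Step 3} (decay of $\psi$). By \eqref{L2}, \eqref{GN} and Step 2, we have $\|\psi(t)\|_{L^\infty}\to0$. This proves \eqref{conv}.
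\end{proof}

\section{Perturbations of arbitrary mass}

When $\mu\ne0$, inequality \eqref{diss} contains an initial cost of order $L$ and a cost of order $1/L$ per unit time. We balance the two. The weight $e^{-\hs}$ in the dissipation causes no difficulty near the front, because the nutrient can only decrease.

\begin{proof}[\bf Proof of Theorem \ref{th-mass}]
Given $T\ge1$, take $L=\sqrt T$. The constants below do not depend on $T$. Since $\E(0)\le CL$ and $T/L^2=1$, Proposition \ref{main} and Gronwall's inequality give
\[
\sup_{t\le T}\E(t)+\int_0^T\D\,dt\le C\sqrt T.
\]
Because $u\ge0$, we have $w\le\sup w_0<\infty$. Hence $e^{-\hs}=e^{-\lambda\theta}W/w\ge C^{-1}W$. As $W/U=e^x$ and $k''\ge\frac13$, it follows that $\int_\R e^xr^2dx\le C\D$. Moreover $\int_\R e^x\eta^2dx\le CL^{-2}=C/T$. Since $\rho=r+\eta$, we conclude that
\begin{equation}\label{rho}
\int_0^T\|e^{x/2}\rho(t)\|_{L^2}^2\,dt\le C\sqrt T.
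\end{equation}

It remains to estimate the nutrient. By \eqref{psi} and Minkowski's inequality,
\[
\big\|e^{x/2}\big(\psi(\cdot,t)-\psi_0(\cdot+t)\big)\big\|_{L^2}\le\int_0^te^{-(t-s)/2}\|e^{x/2}\rho(s)\|_{L^2}\,ds.
\]
By Young's convolution inequality and \eqref{rho}, the square of the left side has integral at most $C\sqrt T$ over $(0,T)$. Furthermore,
\[
\int_0^\infty\!\!\int_\R e^{-|x|}\psi_0(x+t)^2\,dx\,dt\le\int_\R\min\{2,e^y\}\,\psi_0(y)^2\,dy<\infty.
\]
Therefore $\int_0^T\!\int_\R e^{-|x|}\psi^2\,dx\,dt\le C\sqrt T$. Finally, $w$ and $W$ are bounded above, so $|w-W|\le C|\psi|$. Together with \eqref{rho}, this proves \eqref{avg}.
\end{proof}

\end{document}
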